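\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\He}{\operatorname{He}}

\begin{document}

\title{Lower bounds for high moments of zeta beyond the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M06, Secondary: 11M50}

\begin{abstract}
For all large real $k$, we show unconditionally that the $2k$-th moment of the Riemann zeta function exceeds the diagonal lower bound of Conrey and Ghosh by a factor of at least $(2e^{\gamma}-o(1))^{k^2}$. For large $k$ the best factor known was $2+o(1)$, and only for integers. Our bound is uniform for $k$ up to a constant multiple of $\sqrt{\log T/\log\log T}$. We also show, in a random model, that the orthogonality relations used in the proof cannot give a base larger than $2e^{\gamma}$.
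\end{abstract}

\maketitle

\section{Introduction}

\noindent Conrey and Ghosh \cite{CG} compared the moments
$$
M_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt
$$
with the diagonal contribution
$$
T\sum_{n\le T}\frac{d_k(n)^2}{n}\sim \frac{a_k}{\Gamma(k^2+1)}\,T(\log T)^{k^2},
\qquad
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j}.
$$
Let $g_k$ be the lower limit, as $T\to\infty$, of the ratio of $M_k(T)$ to this quantity. Their bound for natural numbers $k$ is $g_k\ge1$. Keating and Snaith \cite{KS} conjecture that the ratio converges to $\Gamma(k^2+1)G(k+1)^2/G(2k+1)$, where $G$ is the Barnes function. This gives $1$, $2$, $42$, $24024$ for $k=1,2,3,4$, and $((\sqrt e/4+o(1))k)^{k^2}$ for large $k$. The diagonal should therefore be a minute part of a high moment.

The order of magnitude of the lower bound in $T$ is settled. After work of Ramachandra \cite{Ram} and Heath-Brown \cite{HB}, Radziwi\l\l\ and Soundararajan \cite{RS} proved that $M_k(T)\ge e^{-30k^4}T(\log T)^{k^2}$ for real $k>1$ and large $T$, and Heap and Soundararajan \cite{HS} showed that $g_k>0$ for every $k>0$. For large real $k$, Arguin and Creighton \cite{AC} give a constant which amounts to $g_k\ge e^{-O(k^2)}$.

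Much less is known about how far the moments exceed the diagonal. Soundararajan \cite{Sou} proved in 1995 that $g_k\ge2$ for integers $k\ge2$. There has been progress for small $k$: Wang \cite{Wang} has $g_3>41.8$, and Durkan and Page \cite{DP} have new bounds for several $k\le11$. However, their bound at $k=11$ is $2.0019\ldots$, and it tends to $2$ as $k$ grows. In this paper we replace $2$ by a quantity exponential in $k^2$.

\begin{theorem}
For every $0<\epsilon<1$ there are $k_0$ and $c>0$ such that
$$
M_k(T)\ge T\Big(\frac{(e-\epsilon)\log T}{k^2\log k}\Big)^{k^2}
$$
for all real $k\ge k_0$ and all $T$ with $k^2\log k\le c\log T$.
\end{theorem}

Conrey and Gonek \cite{CoGo} showed that
\begin{equation}\label{ak}
\log a_k=-k^2\log(2e^{\gamma}\log k)+o(k^2).
\end{equation}
With Stirling's formula this gives the following consequence.

\begin{corollary}
As $k\to\infty$ through real values, $g_k\ge(2e^{\gamma}-o(1))^{k^2}$. In particular, if $0<\vartheta<2e^{\gamma}=3.562\ldots$ and $k$ is large in terms of $\vartheta$, then for all large $T$
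$$
M_k(T)\ge T\sum_{n\le T^{\vartheta}}\frac{d_k(n)^2}{n}.
$$
\end{corollary}

For comparison, the conjectural treatment of the sixth and eighth moments in \cite{CoGo}, through the additive divisor problem, involves Dirichlet polynomials of length at most $T^2$.

Theorem 1 still falls short of the conjecture, which predicts a base growing linearly with $k$, and we have not computed $k_0$. Our only information about averages over $t$ is that $(m/n)^{it}$ has negligible mean when $m\ne n$ and $mn\le T^{2-\delta}$. The next result shows the limit of such information.

\begin{theorem}
Let $\theta,\epsilon>0$, let $k\ge k_0(\theta,\epsilon)$, and let $T\ge T_0(k,\theta,\epsilon)$. There is a random completely multiplicative function $f$, with $|f|=1$, such that $\E f(m)\overline{f(n)}=0$ whenever $m\neq n$ and $mn\le T^{\theta}$, and
$$
\E\prod_{p\le T}\Big|1-\frac{f(p)}{\sqrt p}\Big|^{-2k}\le\Big(\frac{(\theta e/2+\epsilon)\log T}{k^2\log k}\Big)^{k^2}.
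$$
\end{theorem}

At $\theta=2$ this is the constant of Theorem 1. Moreover, orthogonality up to any fixed power of $T$ does not force the Euler product to have moments of the Keating--Snaith size. Theorem 2 concerns a model, and places no restriction on arguments that use other properties of $\zeta(s)$.

We follow Rudnick and Soundararajan \cite{RuS}, and \cite{RS}, in applying H\"older's inequality to a twisted first moment. Small primes are handled by truncated exponentials, as in \cite{Har, RS2, HS}. The gain comes from the primes with $\log p\asymp(\log T)/k^2$. Arguin and Creighton \cite{AC} weight such primes by powers of real prime sums. We use powers of a truncated Hermite series in those sums, which reaches values larger by a factor $\sqrt2$ for the same degree. This use of orthogonal polynomials is familiar from coding theory \cite{MRRW}, and a similar factor appears in the work of de la Bret\`eche and Tenenbaum \cite{BT} on extreme values. Theorem 2 is in the spirit of results on bounded independence such as \cite{BHLV}.

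\section{Proof of Theorem 1}

\noindent In Sections 2 to 4, implied constants may depend on $\epsilon$, and $o(1)$ refers to $k\to\infty$, uniformly in $T$. Note that $k^2=o(\log T)$.

Let $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. A \emph{polynomial of height at most $H$} is an expression
$$
F=\sum_{mn\le H}c(m,n)X(m)\overline{X(n)}.
$$
Its \emph{size} is $\sum|c(m,n)|$, and $F(t)$ denotes its value at $X(n)=n^{-it}$. Fix a smooth $K\ge0$, supported in $[\frac14,\frac34]$ and with integral $1$, and put
$$
\langle F\rangle=\frac1T\int K\Big(\frac tT\Big)F(t)\,dt.
$$
If $m\ne n$ and $mn\le T^{2-\delta}$, then $T|\log(m/n)|\ge T/(2\min(m,n))\ge T^{\delta/2}/2$. The rapid decay of $\hat K$ therefore gives
\begin{equation}\label{mean}
\langle F\rangle=\E F+O(T^{-10})
\end{equation}
whenever $F$ has height at most $T^{2-\delta}$ and size $T^{O(1)}$.

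We next choose parameters. For $J>0$ the function $\phi(\tau)=J/(J+\tau)$ satisfies
$$
\int_0^\infty\phi^2\,d\tau=J,\qquad
\log\tau_0+\int_{\tau_0}^\infty(2\phi-\phi^2)\frac{d\tau}{\tau}=\log(J+\tau_0)+\frac{J}{J+\tau_0}.
$$
Take $J<2$ close to $2$, then take $\tau_0>0$ small, and then replace the integrals by Riemann sums. We obtain $\lambda>0$, an integer $r\ge1$, and finally $0<\delta<1$, all depending only on $\epsilon$, such that $\tau_i=\tau_0e^{i\lambda}$ and $\phi_i=\phi(\tau_i)$ satisfy
\begin{align}
10^5\tau_0+(1+\delta)\lambda\sum_{i=1}^r\phi_i^2\tau_i&\le2-2\delta,\label{budget}\\
\log\tau_0+\sum_{i=1}^r\big(\lambda(2\phi_i-\phi_i^2)-\delta\big)&>\log(2(e-\epsilon)).\label{gain}
\end{align}

Put $c=\tau_0/2$ and $y_i=T^{\tau_i/k^2}$, so that $y_0\ge k^2$. Let $\cP_0$ be the set of primes in $(k^2,y_0]$. For $1\le i\le r$ let $\cP_i$ be the set of primes in $(y_{i-1},y_i]$, and let $\cP$ be the union of $\cP_0,\dots,\cP_r$. By Mertens' theorem,
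\begin{equation}\label{mertens}
\Lambda:=\sum_{p\in\cP_0}\frac1p=\log\frac{\tau_0\log T}{2k^2\log k}+o(1),
\qquad \sum_{p\in\cP_i}\frac1p=\lambda+o(1)\quad(i\ge1).
\end{equation}
Write
$$
\zeta_i(s)=\prod_{p\in\cP_i}\Big(1-\frac{X(p)}{p^s}\Big)^{-1},\qquad
\zeta_{\cP}=\prod_{i=0}^r\zeta_i,\qquad q=\frac{2k}{2k-1}.
$$
A \emph{test pair} for $\cP_i$ consists of two polynomials $A$ and $B$, of size $T^{O(1)}$ and involving only the primes of $\cP_i$, such that $|A|^q\le B$ everywhere and $\E\,\zeta_i(\frac12)A>0$. Its height is the larger of the two heights, and its \emph{yield} is
$$
\frac{(\E\,\zeta_i(\frac12)A)^{2k}}{(\E B)^{2k-1}}.
$$
The main step is to construct test pairs for the large primes.

\begin{lemma}
For $1\le i\le r$ and large $k$, there is a test pair $(A_i,B_i)$ for $\cP_i$ of height at most $T^{(1+\delta)\lambda\phi_i^2\tau_i}$, with $\E B_i\ge e^{-o(k^2)}$, whose yield is at least
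$$
\exp\big(k^2(\lambda(2\phi_i-\phi_i^2)-\delta)\big).
$$
\end{lemma}

The small primes can be given their full weight at little cost in height.

\begin{lemma}
For large $k$, there is a test pair $(A_0,B_0)$ for $\cP_0$ of height at most $T^{10^5\tau_0}$, with $\E B_0\ge1$, whose yield is at least $\exp(k^2(\Lambda-o(1)))$.
\end{lemma}

These pairs use nearly all the height allowed in \eqref{mean}, so we must replace $\zeta(s)$ by a short sum. Fix a smooth $\omega$ with $0\le\omega\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put
$$
L=\delta\log T,\qquad Z=\sum_n\omega\Big(\frac{\log n}{L}\Big)\frac{X(n)}{\sqrt n},
$$
and let $Z_{\cP}$ be the part of this sum in which $n$ is composed of primes from $\cP$.

\begin{lemma}
We have
\begin{equation}\label{short}
\langle|Z|^{2k}\rangle^{1/2k}\ll(M_k(T)/T)^{1/2k}+T^{-1}.
\end{equation}
Further, for some $c_1=c_1(\epsilon)>0$ and all large $k$,
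\begin{equation}\label{tail}
\big(\E|\zeta_{\cP}(\tfrac12)-Z_{\cP}|^{2k}\big)^{1/2k}\le\exp(k\Lambda/2-c_1k^2).
\end{equation}
\end{lemma}

Let $A=\prod_{i=0}^rA_i$ and $B=\prod_{i=0}^rB_i$, and let $Y$ be the product of the yields. By independence,
$$
\E\,\zeta_{\cP}(\tfrac12)A=Y^{1/2k}(\E B)^{1/q},\qquad \E ZA=\E Z_{\cP}A,\qquad \E B\ge T^{-1}.
$$
By \eqref{budget}, both $ZA$ and $B$ have height at most $T^{2-\delta}$. Thus \eqref{mean} and H\"older's inequality give
$$
|\E Z_{\cP}A|\le2\langle|Z|^{2k}\rangle^{1/2k}(\E B)^{1/q}+O(T^{-10}).
$$
In the other direction, \eqref{tail} and H\"older's inequality give
$$
|\E Z_{\cP}A|\ge\big(Y^{1/2k}-\exp(k\Lambda/2-c_1k^2)\big)(\E B)^{1/q}.
$$
Lemmas 1 and 2 show that $Y^{1/2k}\ge\exp(k\Lambda/2-O(k))$, which also exceeds $T^{-1/2}$. All the error terms, including the one in \eqref{short}, are therefore negligible, and
$$
M_k(T)\ge e^{-O(k)}\,TY\ge T\exp\Big(k^2\Big(\Lambda+\sum_{i=1}^r\big(\lambda(2\phi_i-\phi_i^2)-\delta\big)-o(1)\Big)\Big).
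$$
Theorem 1 now follows from \eqref{gain} and \eqref{mertens}.

\section{Proofs of Lemmas 2 and 3}

\noindent We begin with Lemma 2. For $j\ge1$ put $z_j=y_0^{e^{1-j}}$, and let the $j$-th block consist of the primes of $\cP_0$ in $(z_{j+1},z_j]$. Empty blocks are ignored. For large $k$, the sum of $1/p$ over any block is at most $2$.

Consider the $j$-th block. Let $P=\sum X(p)/\sqrt p$, summed over the block, and let $\ell=\ell_j=2\lceil5000k^2j\rceil$. Write $E_\ell(z)=\sum_{n\le\ell}z^n/n!$, which is positive on the real line because $\ell$ is even. Define
$$
w=(k-1)P+k\overline P,\qquad A^{(j)}=E_\ell(w),
$$
$$
B^{(j)}=(1+8e^{-\ell})E_\ell(2k\re P)+\Big(\frac{23k|P|}{\ell}\Big)^{2\ell}.
$$

We first check that $|A^{(j)}|^q\le B^{(j)}$. For $|z|\le\ell/10$ we have
$$
|E_\ell(z)-e^z|\le(e/10)^\ell\le e^{-\ell}|e^z|.
$$
Since $q\re w=2k\re P$ and $q\le2$, it follows that when $2k|P|\le\ell/10$,
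$$
|A^{(j)}|^q\le(1+e^{-\ell})^2e^{2k\re P}\le(1+8e^{-\ell})E_\ell(2k\re P).
$$
When $2k|P|>\ell/10$, we have
$$
|A^{(j)}|\le(20k|P|/\ell)^\ell e^{\ell/10}\le(23k|P|/\ell)^\ell.
$$
The last expression exceeds $1$, so its square bounds $|A^{(j)}|^q$.

Now put $\beta_j=\E e^{2k\re P}\ge1$. Every monomial in $X$ and $\overline X$ has non-negative expectation, so $1\le\E E_\ell(2k\re P)\le\beta_j$. Also $\E|P|^{2\ell}\le\ell!\,2^\ell$, so the second term of $B^{(j)}$ has expectation at most $(1058k^2/\ell)^\ell\le e^{-\ell}$. Hence
$$
1\le\E B^{(j)}\le(1+9e^{-\ell})\beta_j.
$$
The Euler product over the block dominates $e^P$ coefficient by coefficient. By the same positivity, the expectation of its product with $A^{(j)}$ is at least
$$
\E\,e^PE_\ell(w)\ge\E e^{P+w}-2^{-\ell}\,\E e^{P+2w}\ge\beta_j-2^{-\ell}\,\E e^{4k\re P}\ge(1-e^{-\ell/2})\beta_j.
$$
In the last step we used $\E e^{4k\re P}\le e^{8k^2}$.

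Take $A_0=\prod_jA^{(j)}$ and $B_0=\prod_jB^{(j)}$. Their heights are at most $\prod_jz_j^{2\ell_j}\le y_0^{10^5k^2}=T^{10^5\tau_0}$. Since $z_j>k^2$ for each non-empty block, their sizes are at most $\prod_jz_j^{O(\ell_j)}=T^{O(1)}$. Finally $k\sum_je^{-\ell_j/2}=o(1)$, so the yield is at least
$$
(1-o(1))\prod_j\beta_j\ge(1-o(1))\prod_{p\in\cP_0}\Big(1+\frac{k^2}{p}\Big)\ge\exp\Big(k^2\Lambda-O\Big(\frac{k^2}{\log k}\Big)\Big).
$$
This proves Lemma 2.

We turn to Lemma 3. The entire function $F(u)=\frac1{2\pi}\int\omega(v/L)e^{iuv}\,dv$ satisfies
$$
F(u)\ll_N L\,T^{\delta|\operatorname{Im}u|}(1+L|u|)^{-N}
$$
for every $N$, and Fourier inversion gives
$$
Z(t)=\int_{\operatorname{Im}u=-1}\zeta(\tfrac12+it+iu)F(u)\,du.
$$
Let $T/4\le t\le3T/4$, and move the contour to the real line. The pole at $u=-t-i/2$ and the range $|u|>T/4$ contribute $O(T^{-1})$. Since $\int_{\mathbb R}|F|\ll1$, Minkowski's inequality yields \eqref{short}.

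For \eqref{tail}, put $a=1/\log y_r$, so that $aL=\delta k^2/\tau_r$. Let $V(v)=e^{-av}(1-\omega(v/L))$ for $v\ge0$, and $V(v)=0$ for $v<0$. This function is smooth and vanishes for $v\le L/2$. Writing $V(v)=\int\hat V(u)e^{-iuv}\,du$, we have by Cauchy--Schwarz and Plancherel
$$
\|\hat V\|_1\ll(\|V\|_2\|V'\|_2)^{1/2}\ll e^{-aL/2}.
$$
Moreover
$$
\zeta_{\cP}(\tfrac12)-Z_{\cP}=\int\zeta_{\cP}(\tfrac12-a+iu)\hat V(u)\,du.
$$
The inequality $(k+j)^2\le(k^2+j)(1+j)$ shows that $d_k(n)^2\le d_{k^2}(n)$. Therefore
$$
\E|\zeta_{\cP}(\tfrac12-a+iu)|^{2k}\le\prod_{p\in\cP}(1-p^{2a-1})^{-k^2}\le\exp(k^2\Lambda+O(k^2)),
$$
where we used $\sum_{p\le y_r}(p^{2a}-1)/p\ll1$. By Minkowski's inequality, the left side of \eqref{tail} is at most $\exp(k\Lambda/2+O(k)-\delta k^2/(2\tau_r))$. This proves Lemma 3.

\section{Proof of Lemma 1}

\noindent We first construct a fixed polynomial whose square, weighted by the Gaussian, peaks far from the origin. Define the Hermite polynomials by $\sum_j\He_j(x)s^j/j!=e^{sx-s^2/2}$. They satisfy $|\He_j(x)|\le\sqrt{j!}\,e^{x^2/4}$ for all real $x$ (see \cite{Ind}). For a large number $b$, put $N=\lfloor(1+\delta/2)b\rfloor$ and
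$$
\Phi(x)=e^{-b/2}\sum_{j\le N}\frac{b^{j/2}}{j!}\He_j(x).
$$
The complete series sums to $e^{x\sqrt b-b}$. Thus for all real $x$,
$$
\big|\Phi(x)e^{-x^2/4}-e^{-(x-2\sqrt b)^2/4}\big|\le\sum_{j>N}\Big(\frac{e^{-b}b^j}{j!}\Big)^{1/2}.
$$
The ratio of consecutive terms on the right is at most $(1+\delta/2)^{-1/2}$, and the first term tends to $0$ as $b\to\infty$. We fix $b$, large in terms of $\epsilon$, so that the sum is less than $1/10$.

Put $x_\pm=2\sqrt b\pm1$ and $I=(x_-,x_+)$. Then $|\Phi(x)|e^{-x^2/4}$ exceeds $0.9$ at $x=2\sqrt b$, and is less than $0.88$ outside $I$. After multiplying $\Phi$ by a constant, we have
\begin{equation}\label{peak}
\max_{x\in\mathbb R}\Phi(x)^2e^{-x^2/2}=1,\qquad\sup_{x\notin I}\Phi(x)^2e^{-x^2/2}<1.
\end{equation}

Now fix $i$, write $\phi=\phi_i$ and $P=\sum_{p\in\cP_i}X(p)/\sqrt p$, and put
$$
m=\Big\lfloor\frac{\lambda\phi^2k^2}{2b}\Big\rfloor,\qquad
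\nu=\Big\lceil\frac m{2k-1}\Big\rceil,\qquad
U=\frac{\re P}{\sqrt{m\lambda/2}}.
$$
Our test pair is
$$
A_i=\Phi(U)^{2m},\qquad B_i=\Phi(U)^{2m}\big(1+\Phi(U)^{2\nu}\big).
$$
Since $q-1=1/(2k-1)$, we have $A_i^q\le B_i$. The degrees in $U$ are at most $2N(m+\nu)\le(1+\delta)\lambda\phi^2k^2$, which gives the stated height. For large $k$ the size of $\Phi(U)$ is at most $y_i^{2N}$, so both polynomials have size $T^{O(1)}$.

We claim that the weight $A_i$ concentrates on the event $U\in I$. For real $z$, the quantity $\log\E e^{z\re X(p)}$ is at most $z^2/4$ and equals $z^2/4+O(z^4)$. As $m\sum_{p>k^2}p^{-2}=o(1)$, it follows from \eqref{mertens} that
$$
\frac1m\log\E e^{msU}=\frac{s^2}2+o(1)
$$
for each fixed real $s$, and that $\mathbb P(|U|\ge x)\le2e^{-mx^2/3}$ for all $x\ge0$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, for any fixed interval $I'$ of positive length,
\begin{equation}\label{ldp}
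\mathbb P(U\in I')=\exp\Big(-m\inf_{x\in I'}\frac{x^2}2+o(m)\Big).
\end{equation}
Applying this to short intervals around a point where the maximum in \eqref{peak} is attained, we find that
$$
\alpha:=\E A_i\ge e^{-o(m)}.
$$
In particular $\E B_i\ge e^{-o(k^2)}$. Next, for some fixed $c_2>0$,
\begin{equation}\label{outside}
\E\big(B_i\,\mathbf 1_{U\notin I}\big)\le e^{-c_2m}.
\end{equation}
Indeed, if $R$ is a large constant then $B_i\le2e^{mU^2/10}$ when $|U|\ge R$, and this range is handled by the tail bound for $U$. By \eqref{peak}, we may cover $[-R,R]\setminus I$ by finitely many short intervals $I'$ with $\sup_{I'}\Phi^2\cdot\sup_{I'}e^{-x^2/2}<1$. On each of them we apply \eqref{ldp}, noting that $1+\Phi^{2\nu}\le e^{O(k)}=e^{o(m)}$ there.

On $I$ we have $\Phi^2\le e^{x_+^2/2}$ by \eqref{peak}. Hence \eqref{outside} gives
\begin{equation}\label{EB}
\E B_i\le3\alpha\,e^{\nu x_+^2/2}.
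\end{equation}

To bound the first moment, observe that $A_i$ is unchanged when a single $X(p)$ is replaced by its conjugate. Averaging over all such replacements, we get
$$
\E\,\zeta_i(\tfrac12)A_i=\E\Big(A_i\prod_{p\in\cP_i}\re\Big(1-\frac{X(p)}{\sqrt p}\Big)^{-1}\Big).
$$
For $|z|\le1/2$ we have $\re\,(1-z)^{-1}=\exp(\re z+O(|z|^2))$. Using \eqref{outside} again, we obtain
\begin{equation}\label{EA}
\E\,\zeta_i(\tfrac12)A_i\gg\E\big(A_ie^{\re P}\big)\ge\frac\alpha2\exp\big(x_-\sqrt{m\lambda/2}\big).
\end{equation}

Since $(2k-1)\nu\le m+2k$, the bounds \eqref{EB} and \eqref{EA} show that the logarithm of the yield is at least
$$
2kx_-\sqrt{m\lambda/2}-\frac{mx_+^2}{2}-o(k^2)
=k^2\Big(2\lambda\phi\,\frac{x_-}{2\sqrt b}-\lambda\phi^2\frac{x_+^2}{4b}-o(1)\Big).
$$
As $b$ was chosen large, this is at least $k^2(\lambda(2\phi-\phi^2)-\delta)$, and Lemma 1 is proved.

\section{Proof of Theorem 2}

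\noindent We modify the law of $X$ so as to remove large values of prime sums while preserving low moments. For a finite set of primes $\mathcal Q$, let $\Omega_{\mathcal Q}(n)$ count the prime factors of $n$ in $\mathcal Q$, with multiplicity.

\begin{lemma}
Fix $c_1,\dots,c_r>0$ and $0<\delta<1$, and let $D$ be large in terms of these numbers. Put
$$
\cE=\Big\{x\in\mathbb R^r:\sum_ic_ix_i^2\le2(1+\delta)D\Big\}.
$$
Let $0<\eta<1$ and $v>0$. Let $\mathcal Q_1,\dots,\mathcal Q_r$ be disjoint finite sets of primes with $\sum_{p\in\mathcal Q_i}1/p\ge v$, whose elements are all large in terms of the preceding parameters. Let $S_i$ be $\re\sum_{p\in\mathcal Q_i}X(p)/\sqrt p$ divided by its standard deviation. Then there is a probability density $\rho$, depending only on these primes, such that
$$
\rho\le2\cdot\mathbf 1_{S\in\cE}+2\eta,
$$
and $\E\,\rho X(m)\overline{X(n)}=0$ for all $m\ne n$ composed of these primes with $\sum_ic_i\Omega_{\mathcal Q_i}(mn)\le D$.
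\end{lemma}

\begin{proof}
We first treat a standard Gaussian vector $W$ in $\mathbb R^r$. Let $\mathcal U$ be the real span of the functions $x^\alpha e^{-|x|^2/2}$ with $c\cdot\alpha\le D$. The Hermite functions $\psi_\alpha$ with $c\cdot\alpha\le D$ form an orthonormal basis of $\mathcal U$ in $L^2(\mathbb R^r)$. For $s>0$, Mehler's formula gives
$$
\sum_\alpha\psi_\alpha(x)^2e^{-sc\cdot\alpha}=\prod_i\frac{\exp(-x_i^2\tanh(sc_i/2))}{\sqrt{\pi(1-e^{-2sc_i})}}.
$$
Fix $s$ so small that $\tanh(sc_i/2)\ge sc_i/(2+\delta)$ for each $i$. By Cauchy--Schwarz, every $u\in\mathcal U$ satisfies
$$
u(x)^2\ll\|u\|_2^2\exp\Big(sD-\frac s{2+\delta}\sum_ic_ix_i^2\Big).
$$
Thus the $L^1$ and $L^2$ norms of $u$ outside $\cE$ are at most $e^{-c'D}\|u\|_2$, for some $c'>0$. In particular $\int_{\cE}u^2\ge\|u\|_2^2/2$. So there is $u_0\in\mathcal U$, with $\|u_0\|_2\le2e^{-c'D}$, such that
$$
\int_{\cE}u_0u=\int_{\mathbb R^r\setminus\cE}u\qquad\text{for all }u\in\mathcal U.
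$$
The $\psi_\alpha$ are uniformly bounded, so $|u_0|\ll D^{r/2}e^{-c'D}$, and hence $|u_0|\le1$. The function $h=(1+u_0)\mathbf 1_{\cE}$ therefore satisfies $0\le h\le2$, and $\E(h(W)-1)W^\alpha=0$ whenever $c\cdot\alpha\le D$.

Now let $\mathcal R$ be the space of real-valued linear combinations of the monomials $X(m)\overline{X(n)}$ in the given primes with $\sum_ic_i\Omega_{\mathcal Q_i}(mn)\le D$. We claim that, as the least of these primes tends to infinity,
\begin{equation}\label{almost}
|\E(h(S)-1)R|\le o(1)\|R\|_2\qquad\text{uniformly for }R\in\mathcal R.
\end{equation}

In the Gaussian $L^2$ norm, we may approximate $h-1$ as closely as we wish by a finite combination of products $\prod_i\He_{\alpha_i}(x_i)$ with $c\cdot\alpha>D$. The vector $S$ tends to $W$ in law and is uniformly sub-Gaussian, and $h$ is bounded and almost everywhere continuous. So the same approximation eventually holds for $S$.

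Write $S_i=\sum_p\xi_p$, and let $e_a$ be the $a$-th elementary symmetric function of the $\xi_p$. By Newton's identities, $a!\,e_a$ is a polynomial in the power sums of the $\xi_p$, and this polynomial takes the value $\He_a(x)$ at $(x,1,0,0,\dots)$. In every $L^{j}$ with $j<\infty$, the second power sum tends to $1$ and the higher ones tend to $0$. Hence $\prod_i\He_{\alpha_i}(S_i)$ is within $o(1)$ in $L^2$ of a combination of monomials with $mn$ squarefree and $\Omega_{\mathcal Q_i}(mn)=\alpha_i$. When $c\cdot\alpha>D$ these monomials are orthogonal to $\mathcal R$. This proves \eqref{almost}.

The elements of $\mathcal R$ have degree at most $d=D/\min c_i$. Hypercontractivity of the Poisson semigroup on the circle \cite{Wei}, which tensorizes, gives $\|R\|_4\le3^{d/2}\|R\|_2$. By H\"older's inequality, $\|R\|_2\le3^d\|R\|_1$. It follows from \eqref{almost} and the Hahn--Banach theorem that there is a real function $g$, with $|g|\le\eta$, such that $(1-\eta)(h(S)-1)-g$ is orthogonal to $\mathcal R$. Since $1\in\mathcal R$, the function $\rho=(1-\eta)h(S)+\eta-g$ has the required properties.
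\end{proof}

We now prove Theorem 2. Choose $\tau_0$, $\lambda$ and $\delta$ small, and then $r$ large, in terms of $\theta$ and $\epsilon$. Define $\tau_i$, $y_i$ and $\cP_i$ as in Section 2. We then take $k$ large, then $\eta$ small, and finally $T$ large. The values of $f$ on the following groups of primes are chosen independently.

For $p\le y_0$ and for $p>T$, take $f(p)=X(p)$. On $\cP_1\cup\dots\cup\cP_r$, use the density of Lemma 4 with $c_i=\tau_{i-1}$ and $D=\theta k^2$. Divide $(y_r,T]$ into the intervals $(y_r^{e^{j-1}},y_r^{e^j}]$ with $1\le j\le\lfloor\log(k^2/\tau_r)\rfloor$, extending the last one up to $T$. On the $j$-th interval use Lemma 4 with a single set, weight $1$, parameter $1/2$ in place of $\delta$, and
$$
D_j=\max(D_0,\theta k^2e^{1-j}/\tau_r),
$$
where $D_0$ is a large absolute constant.

Suppose that $m\ne n$ and $mn\le T^\theta$. Then the parts of $m$ and $n$ belonging to some group differ, and the degree condition of Lemma 4 holds in every group where that lemma was used. Thus $\E f(m)\overline{f(n)}=0$.

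It remains to bound the moment, which factors over the groups. By Mertens' theorem and \eqref{ak}, the primes $p\le y_0$ contribute at most
$$
2a_k(e^\gamma\log y_0)^{k^2}=\Big(\frac{(\tau_0+o(1))\log T}{2k^2\log k}\Big)^{k^2}.
$$
For $y_0<p\le T$ we replace each Euler factor by $\exp(f(p)/\sqrt p)$, at a total cost of $e^{O(k\log k)}$. If $\eta$ is small in terms of $k$, the term $2\eta$ in Lemma 4 adds at most $1$ to each factor. The primes above $y_r$ then contribute at most
$$
\exp\Big(O\Big(k\sum_j\sqrt{D_j}\Big)\Big)=\exp\Big(O\big(k^2\sqrt{\theta/\tau_r}+k\log k\big)\Big),
$$
with absolute implied constants.

For the middle group, the central limit theorem lets us replace $S$ by $W$. We also have $\mathbf 1_{\cE}(x)\le\exp((1+\delta)k^2-\sum_i\tau_{i-1}x_i^2/(2\theta))$. This group therefore contributes
\begin{align*}
&\ll e^{(1+\delta)k^2}\prod_{i=1}^r\E\exp\Big(k\sqrt{2\lambda}\,W_i-\frac{\tau_{i-1}W_i^2}{2\theta}\Big)+1\\
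&\ll\exp\Big(k^2\Big(1+\delta+\lambda\sum_{i=1}^r\frac{\theta}{\theta+\tau_{i-1}}\Big)\Big)
\le\Big(e^{1+\delta+\lambda}\,\frac{\theta+\tau_0}{\tau_0}\Big)^{k^2}.
\end{align*}
Multiplying these bounds proves Theorem 2.

\section{Remarks}

\noindent The two factors in $2e^\gamma$ have different sources. The diagonal bound projects $\zeta(s)^k$ onto Dirichlet polynomials of length $T$. We ask less of our polynomial: it need only locate a set of $t$ on which the prime sums are large. The simplest weight for this purpose, $x^{2D}$ in a standard Gaussian variable $x$, concentrates at $|x|=\sqrt{2D}$. It corresponds to $J=1$ in Section 2 and accounts for the factor $e^{\gamma}$. The weight of Section 4, with the same degree, concentrates near $2\sqrt D$. This permits $J$ to approach $2$. Lemma 4 shows that moments of order up to $2D$ cannot force the variable substantially further out.

The proof of Theorem 1 uses the continuation and polynomial growth of $\zeta(s)$, but makes no direct use of the functional equation or of the zeros. With $\chi(n)n^{-it}$ in place of $n^{-it}$, it applies to any fixed Dirichlet $L$-function. Lemma 3 relies on the average over $t$, so the argument does not transfer as it stands to central values in families.

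\end{document}
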